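\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\SearchCell}{\textsc{SearchCell}}

\title{Testing Metrics: Tight Non-Adaptive Bounds\\ and a Benefit of Adaptivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many entries of an $n\times n$ matrix must be read to distinguish a metric from a matrix that is $\eps$-far from every metric. For unrestricted inputs, the best known upper bound is the $O(n^{2/3}/\eps^{4/3})$ bound of Bao, Kannan, and Waingarten. We give a non-adaptive tester making $O((n/\eps)^{2/3}+\sqrt n/\eps)$ queries for every $\eps\ge(\log n)/n$. This matches the lower bound of Tan and Teske, who had attained this rate only for matrices with entries in a bounded range.

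We then show that adaptive testers can go below $n^{2/3}$. With two rounds of queries, $O(n^{2/3}/\eps^{4/3})\cdot(\log\log n)^{5/3}/(\log n)^{2/3}$ queries suffice. For constant $\eps$ this is $o(n^{2/3})$, which no non-adaptive tester can achieve. Both of our testers have one-sided error.
\end{abstract}

\section{Introduction}

Algorithms for clustering, routing, and similarity search often assume that their input is a metric: a symmetric function $d\colon[n]\times[n]\to\R_{\ge0}$ that vanishes exactly on the diagonal and obeys $d(a,c)\le d(a,b)+d(b,c)$. Verifying this assumption exactly requires reading the whole input. \emph{Property testing} asks for a cheaper, approximate check. A tester queries entries of an unknown matrix $M$. It should accept if $M$ is a metric, and reject if at least $\eps n^2$ entries must be changed to make it one.

Bao, Kannan, and Waingarten~\cite{BKW} gave the first such tester. It is non-adaptive and makes $O(n^{2/3}/\eps^{4/3})$ queries. Tan and Teske~\cite{TT} recently proved that non-adaptive testers need $\Omega(F(n,\eps))$ queries, where
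\[
F(n,\eps)=\begin{cases}
(n/\eps)^{2/3} & n^{-1/2}<\eps\le1,\\
\sqrt n/\eps & n^{-1}<\eps\le n^{-1/2},\\
n/\sqrt\eps & n^{-2}<\eps\le n^{-1},\\
n^2 & \eps\le n^{-2}.
\end{cases}
\]
They matched this bound for inputs with off-diagonal entries in a fixed range $[1,\Phi]$, with a constant depending on $\Phi$. For adaptive testers they proved a lower bound of $\Omega(\sqrt{n/\log n})$. Two questions remain. Can the rate $F(n,\eps)$ be attained on arbitrary inputs? And can an adaptive tester beat it?

We answer the first question affirmatively for all $\eps\ge(\log n)/n$, and the second for every constant $\eps$. The adaptive tester works in two rounds:
\begin{enumerate}
\item It reads the distances from a pool of random points to a few random \emph{landmarks}. From these it predicts, for the triples in the pool, which ones could violate the triangle inequality.
\item It selects points from the pool so that the suspicious triples among them use few pairs, and it queries those pairs.
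\end{enumerate}

\subsection{Our Contributions}

\paragraph{Non-Adaptive Testing.} Our first result removes the restriction on the range of the entries.

\begin{theorem}[Testing Metrics---Non-Adaptive Upper Bound]\label{thm:nonadaptive}
For all sufficiently large $n$ and all $\eps\in(0,1)$, there is a non-adaptive algorithm with query access to $M\in\R^{n\times n}$ such that:
\begin{itemize}
\item If $M$ is a metric, it always accepts.
\item If $M$ is $\eps$-far from every metric, it rejects with probability at least $2/3$.
\end{itemize}
It makes $O(F(n,\eps))$ queries if $\eps\ge(\log n)/n$, and $O(F(n,\eps)\sqrt{\log n})$ queries otherwise.
\end{theorem}

For example, at $\eps=n^{-1/2}$ the bound of~\cite{BKW} is $O(n^{4/3})$, while Theorem~\ref{thm:nonadaptive} gives $O(n)$.

\paragraph{Adaptive Testing.} Our second result improves the dependence on $n$.

\begin{theorem}[Testing Metrics---Adaptive Upper Bound]\label{thm:adaptive}
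For all sufficiently large $n$ and all $\eps\in(0,1)$, there is an algorithm with the two guarantees of Theorem~\ref{thm:nonadaptive} that makes
\[
O\left(\frac{n^{2/3}}{\eps^{4/3}}\cdot\frac{(\log\log n)^{5/3}}{(\log n)^{2/3}}\right)
\]
queries in two rounds.
\end{theorem}

The lower bound of~\cite[Theorem 6.12]{TT} states that, for all sufficiently large $n$ and $0<\eps\le1/80$, every non-adaptive $\eps$-tester for metrics makes $\Omega(F(n,\eps))$ queries, even if it has two-sided error. We use it only to draw the following conclusion.

\begin{corollary}
For $(\log n)/n\le\eps\le1/80$, the non-adaptive query complexity of testing metrics is $\Theta(F(n,\eps))$. For every fixed $\eps\le1/80$, a two-round tester makes fewer queries than any non-adaptive tester, by a factor of at least $(\log n)^{2/3-o(1)}$.
\end{corollary}

The saving from adaptivity that we prove is only polylogarithmic. We do not determine the exponent of $n$ in the adaptive complexity, which remains between $1/2$ and $2/3$.

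\subsection{Related Work}

Parnas and Ron~\cite{PR} began the study of testing metric properties, with testers for ultrametrics, tree metrics, and Euclidean metrics. See~\cite{KS,BKW,TT} for later work on these classes. The closest works to ours are~\cite{BKW,TT}, discussed above. Our sampling analysis is a second-moment calculation of the kind used in~\cite{BKW}, and the rate function $F$ is due to~\cite{TT}.

Computing the distance to the nearest metric is the \emph{metric violation distance} problem~\cite{FRB}. Cohen-Addad, Fan, Lee, and de Mesmay~\cite{CFLM} gave an $O(\log n)$-approximation by random pivoting, and analyzed it through a fractional packing of violating triangles. Both of our testers rely on their procedure and its analysis, which we reprove in the form we need.

The adaptive tester borrows three further ideas. Using random vertices to rule out most pairs appears in the triangle-finding algorithms of Magniez, Santha, and Szegedy~\cite{MSS}. Rewriting a comparison of sums as a comparison of differences is Fredman's trick~\cite{Fre}, which Chan~\cite{Cha} combined with vector dominance to speed up shortest paths. Finally, our partition into cells is a real-valued variant of the protocol of Babai, Frankl, and Simon~\cite{BFS} for set disjointness under product distributions. See~\cite{HMST} for a recent treatment of that problem and~\cite{AJW} for a use in data structures.

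\subsection{Technical Overview}

\paragraph{Non-Adaptive Upper Bound.} A far matrix has $\Omega(\eps n^2)$ violating triangles, but sampling finds one efficiently only if they are not concentrated on few points or pairs. The family constructed in~\cite{BKW} may have $n^{2/3}/\eps^{1/3}$ triangles on one pair. Random pivoting~\cite{CFLM} gives a fractional family with weight at most $1$ on each pair, but total weight only $\Omega(\eps n^2/\log n)$. We normalize differently. We keep total weight $\Omega(\eps n^2)$ and allow weight $O(\log n)$ on a pair (Lemma~\ref{lem:pivot}). In the variance, this logarithm is multiplied by a small sampling rate, so it costs nothing. A maximality argument then limits the weight on each point to $n$ (Lemma~\ref{lem:balanced}).

\paragraph{Adaptive Upper Bound.} Take $\eps$ constant. Three random lists of points whose lengths multiply to $n$ contain a violating triple $(a,b,c)$ with constant probability. Reading all pairs between the lists costs at least $n^{2/3}$ queries. We arrange to skip most pairs $(a,b)$ and $(a,c)$, in three steps.

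First, we replace these two entries by estimates $u(a,b)$ and $v(a,c)$ that are computed from distances to landmarks (Lemma~\ref{lem:candidates}). In most violating triples, $a$ has a smaller value of $u(a,b)+v(a,c)$ than each of $k$ random points. Only a $1/k$ fraction of all triples have this property. We call them \emph{candidates}.

A sparse set of candidates can still use every pair. So, second, we partition most pairs $(b,c)$ into rectangles on which the best of the $k$ random points does not change (Lemma~\ref{lem:cells}). About $2^{\sqrt k\log k}$ rectangles suffice. We can therefore take $k$ close to $\log^2n$ and still sample from a rectangle cheaply.

Third, inside one rectangle, the candidates containing a given $a$ form a staircase in the $(b,c)$ plane, of average area $1/k$. For some power of two $\ell\le k$, a given candidate survives when we keep only about a $1/\ell$ fraction of the pairs $(a,b)$ and an $\ell/k$ fraction of the pairs $(a,c)$. Rebalancing the three list lengths for each $\ell$ saves a factor of $k^{1/3}$.

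\section{Preliminaries}

Logarithms are to base $2$, and $n$ is assumed sufficiently large. We write $H_m=1+\frac12+\dots+\frac1m$, with $H_0=0$, and fix
\[
D=9H_n=O(\log n).
\]
For a nonnegative function $y$ on a finite set, $\|y\|$ is the sum of its values.

\begin{definition}
For a square matrix $M$, let $\dist(M)$ be the least number of entries that must be changed to obtain a metric. An $n\times n$ matrix is \emph{$\eps$-far} if $\dist(M)\ge\eps n^2$. A \emph{one-sided $\eps$-tester} always accepts metrics and rejects $\eps$-far matrices with probability at least $2/3$. It uses \emph{$r$ rounds} if its queries come in $r$ batches, each depending only on its randomness and on the answers to earlier batches. It is \emph{non-adaptive} if $r=1$.
\end{definition}

As in~\cite{BKW}, a matrix is \emph{clean} if it is symmetric, zero on the diagonal, and positive elsewhere.

\begin{lemma}\label{lem:clean}
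A one-sided $(\eps/2)$-tester for clean matrices with $q$ queries yields a one-sided $\eps$-tester for all matrices with $2q+O(\min\{1/\eps,n^2\})$ queries and the same number of rounds.
\end{lemma}

\begin{proof}
Define a clean matrix $M^\circ$ as follows. For $a\ne b$, put $M^\circ(a,b)=M(a,b)$ if $M(a,b)=M(b,a)>0$, and $M^\circ(a,b)=1$ otherwise. Two queries to $M$ determine an entry of $M^\circ$. Run the given tester on $M^\circ$. In parallel, compare $M$ and $M^\circ$ on $O(1/\eps)$ random entries (or on all entries, if that is fewer), and reject if they differ. A metric has $M^\circ=M$. If $M$ is $\eps$-far, then either $M^\circ$ is $(\eps/2)$-far or the two matrices differ in at least $\eps n^2/2$ entries.
\end{proof}

The additive term is within both of our bounds, so from now on $M$ is clean. We use two probabilistic tools. The first follows from symmetry.

\begin{fact}\label{fact:record}
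Among $m$ independent and identically distributed values, a specified one is strictly larger than all the others with probability at most $1/m$. The same holds for strictly smaller.
\end{fact}

\begin{lemma}[Sampling Lemma]\label{lem:sampling}
Let $y\colon V_1\times V_2\times V_3\to[0,1]$ be a nonzero function on a product of finite sets. For nonempty $I\subseteq\{1,2,3\}$, let $L_I$ be an upper bound on the total weight of the triples with any prescribed values in the coordinates $I$. Draw $s_i$ independent uniform points from $V_i$ for each $i$, and put
\[
p_i=\frac{s_i}{|V_i|},\qquad \mu=\|y\|\,p_1p_2p_3,\qquad \Gamma=\sum_{I\ne\emptyset}L_I\prod_{i\notin I}p_i .
\]
With probability at least $\mu/(\mu+\Gamma)$, the product of the three lists contains a triple of positive weight.
\end{lemma}

\begin{proof}
Let $Z$ be the sum of $y$ over the $s_1s_2s_3$ choices of one position in each list, so $\E Z=\mu$. Two choices that share no position are independent, and such pairs contribute at most $\mu^2$ to $\E Z^2$. Now fix a choice and condition on its three points. At most $\prod_{i\notin I}s_i$ choices share with it exactly the positions in the lists $I$. Each has conditional expected weight at most $L_I/\prod_{i\notin I}|V_i|$. Hence $\E Z^2\le\mu^2+\mu\Gamma$, and $\Pr[Z>0]\ge(\E Z)^2/\E Z^2$ gives the result.
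\end{proof}

\section{Non-Adaptive Upper Bound: Theorem~\ref{thm:nonadaptive}}

We state two structural lemmas, derive the theorem from them, and then prove them.

\begin{definition}[Weightings and Loads]
A \emph{triangle} is a set of three distinct points. It is \emph{violating} if one of its distances exceeds the sum of the other two. A \emph{weighting} of $M$ assigns a weight in $[0,1]$ to each violating triangle. The \emph{load} of a point, or of an unordered pair of distinct points, is the total weight of the triangles containing it.
\end{definition}

\begin{lemma}[Pivoting Lemma]\label{lem:pivot}
Let $M$ be a clean matrix on at most $n$ points. There are numbers $y(a,e)\ge0$, indexed by a pair $e$ and a point $a\notin e$ and nonzero only when $e\cup\{a\}$ is violating, such that:
\begin{enumerate}
\item $\|y\|\ge\dist(M)/2$.
\item $\sum_ay(a,e)\le1$ for every pair $e$.
\item $z(T)=\sum_{a\in T}y(a,T\setminus\{a\})$ is a weighting in which every pair has load at most $D$.
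\end{enumerate}
\end{lemma}

The second item is needed only for the adaptive tester.

\begin{lemma}[Balanced Weighting Lemma]\label{lem:balanced}
If $M$ is clean and $\eps$-far, it has a weighting of total weight $\eps n^2/14$ in which every pair has load at most $D$ and every point has load at most $n$.
\end{lemma}

\begin{framed}
\noindent\textbf{Non-Adaptive Metric Tester.}

\noindent\textbf{Input:} $n$, $\eps$, and query access to a clean matrix $M$.\\
\textbf{Output:} ``accept'' or ``reject.''
\begin{enumerate}
\item Let $W=\eps n^2/14$. If $W\le D$, read all of $M$ and decide exactly. Otherwise set
\[
p=\min\bigl\{1,\max\{W^{-1/3},\,n/W\}\bigr\},\qquad q=\sqrt{\max\{D,1/p\}/W}.
\]
\item Draw three lists of independent uniform points, of lengths $\lceil pn\rceil$, $\lceil qn\rceil$, and $\lceil qn\rceil$. Query every pair of points from different lists.
\item Repeat Step 2 a sufficiently large constant number of times. Reject if a violating triangle is seen, and accept otherwise.
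\end{enumerate}
\end{framed}

\begin{proof}[Proof of Theorem~\ref{thm:nonadaptive} assuming Lemma~\ref{lem:balanced}]
The tester is non-adaptive and never rejects a metric. If $W\le D$, then $\eps=O(n^{-2}\log n)$ and $n^2=O(F(n,\eps)\sqrt{\log n})$. So assume $W>D$. The parameters satisfy
\begin{equation}\label{eq:pq}
Wpq^2\ge1,\qquad Wq^2\ge D,\qquad Wp\ge\min\{n,W\},\qquad 1/n\le q\le p .
\end{equation}
Only $q\le p$ needs comment. It amounts to $Wp^3\ge1$, which is immediate, and $Wp^2\ge D$. The latter is clear if $p=1$. If $p<1$, then $W>n$ and $Wp^2\ge W^{1/3}>n^{1/3}\ge D$.

\emph{Queries.} The tester makes $O(n^2pq)$ queries, and
\[
n^2pq=n^2\sqrt{p/W}\cdot\max\{1,\sqrt{pD}\}.
\]
The factor $n^2\sqrt{p/W}$ equals $n^2W^{-2/3}$ for $W\ge n^{3/2}$, equals $n^{5/2}/W$ for $n\le W\le n^{3/2}$, and equals $n^2/\sqrt W$ for $W\le n$. In each case it is $O(F(n,\eps))$. Moreover $pD\le D$ always, and $pD=O(1)$ when $\eps=\Omega((\log n)/n)$.

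\emph{Soundness.} Let $M$ be $\eps$-far, and take the weighting of Lemma~\ref{lem:balanced}. Call a point \emph{heavy} if its load exceeds $3\sqrt{WD}$. The point loads sum to $3W$, so at most $\sqrt{W/D}$ points are heavy. They span at most $W/(2D)$ pairs, so the triangles with two or more heavy points have total weight at most $W/2$. Discard those triangles. Order each remaining triangle so that its second and third points are not heavy.

This gives a function on $[n]^3$ of total weight at least $W/2$. Lemma~\ref{lem:sampling} applies to it with $L_{\{1,2,3\}}=1$, with $L_I=D$ for $|I|=2$, with $L_{\{1\}}=\min\{n,W\}$, and with $L_{\{2\}}=L_{\{3\}}=3\sqrt{WD}$. We obtain $\mu\ge Wpq^2/2$ and, by~\eqref{eq:pq},
\[
\Gamma=O\bigl(1+pD+q^2\min\{n,W\}+pq\sqrt{WD}\bigr)=O(Wpq^2).
\]
Each execution of Step 2 therefore finds a violating triangle with probability $\Omega(1)$.
\end{proof}

\subsection{Bounding the Load on Points: Proof of Lemma~\ref{lem:balanced}}

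\begin{proof}[Proof of Lemma~\ref{lem:balanced} assuming Lemma~\ref{lem:pivot}]
Among the weightings that obey both load bounds, take one of maximum total weight $W^*$. Call a point, pair, or triangle \emph{saturated} if its load or weight equals $n$, $D$, or $1$, respectively. There are at most $3W^*/n$ saturated points, $3W^*/D$ saturated pairs, and $W^*$ saturated triangles. By maximality, every violating triangle is saturated or contains a saturated point or pair.

Let $M'$ be the restriction of $M$ to the unsaturated points. A metric on these points extends to $[n]$ by giving all new off-diagonal entries one sufficiently large value. Hence
\[
\dist(M')\ge\eps n^2-2n\cdot\frac{3W^*}{n}=\eps n^2-6W^*.
\]
Lemma~\ref{lem:pivot} gives a weighting $z$ of $M'$ with $\|z\|\ge\eps n^2/2-3W^*$ and pair loads at most $D$. Each triangle in its support is saturated or contains a saturated pair, so $\|z\|\le W^*+D\cdot3W^*/D=4W^*$. Thus $W^*\ge\eps n^2/14$, and we scale the weighting down.
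\end{proof}

\subsection{Repair by Random Pivots: Proof of Lemma~\ref{lem:pivot}}

The following procedure and Claims~\ref{cl:monotone} and~\ref{cl:changes} are due to~\cite{CFLM}, up to constants and formulation. The procedure is used only in the analysis.

To \emph{pivot} a clean matrix $X$ on a point $i$, write $d_a=X(i,a)$ and replace every off-diagonal entry by
\[
X'(a,b)=\max\bigl\{\,|d_a-d_b|,\ \min\{X(a,b),\,d_a+d_b\}\bigr\}.
\]
The matrix $X'$ is clean, and it agrees with $X$ on the pairs containing $i$. A pair $e$ not containing $i$ changes exactly when $e\cup\{i\}$ is violating in $X$. No triangle containing $i$ is violating in $X'$.

\begin{claim}\label{cl:monotone}
Let $a,b,c$ be distinct. If $X(a,b)\le X(a,c)+X(c,b)$, then $X'(a,b)\le X'(a,c)+X'(c,b)$.
\end{claim}

\begin{proof}
Let $S=X'(a,c)+X'(c,b)$. Then $S\ge|d_a-d_c|+|d_c-d_b|\ge|d_a-d_b|$. If neither summand decreased, then $S\ge X(a,b)$. If one decreased, say the first, then it now equals $d_a+d_c$, and $S\ge(d_a+d_c)+(d_b-d_c)=d_a+d_b$. In both cases $S\ge X'(a,b)$.
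\end{proof}

Starting from $M$, pivot on all points in a uniformly random order. By Claim~\ref{cl:monotone}, a triangle that is violating at some time was violating in $M$ and contains no earlier pivot. In particular, the final matrix is a metric.

\begin{claim}\label{cl:changes}
Each pair changes at most $3H_n$ times in expectation.
\end{claim}

\begin{proof}
Fix $e=\{a,b\}$. In the current matrix $X$, each point $c\notin e$ imposes three bounds on $X(a,b)$: the upper bound $X(a,c)+X(b,c)$, and the lower bounds $X(a,c)-X(b,c)$ and $X(b,c)-X(a,c)$. Fix one of these three types, and let $Q$ be the set of points whose bound of this type is violated. The set $Q$ only shrinks, and it contains no earlier pivot.

Suppose the next pivot $i$ lies in $Q$. Then $X'(a,b)$ equals the bound imposed by $i$. Let $\widetilde X$ be $X$ with only the pair $e$ changed to this value. Pivoting $\widetilde X$ on $i$ also produces $X'$. By Claim~\ref{cl:monotone} applied to $\widetilde X$, a point can remain in $Q$ only if its bound in $X$ was strictly more restrictive than that of $i$.

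Conditioned on $i\in Q$, the pivot is uniform in $Q$. So if $|Q|=m$, the expected new value of $H_{|Q|}$ is at most
\[
\frac1m\sum_{r=0}^{m-1}H_r=H_m-1 .
\]
Pivots outside $Q$ do not increase $H_{|Q|}$. Hence the expected number of pivots that lie in $Q$ when chosen is at most $H_n$. Every change of $e$ is caused by such a pivot for one of the three types.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pivot}]
Let $y(a,e)$ be the probability that the \emph{first} change of $e$ is caused by the pivot $a$. The second item is immediate. The first holds because $\|y\|$ is the expected number of pairs that ever change, and every run changes at least $\dist(M)/2$ pairs.

For a triangle $T$ and $a\in T$, consider the event that $T$ is violating at the moment $a$ is chosen as pivot. While $T$ is violating, none of its points has been chosen, so each is equally likely to be next. The event therefore has the same probability $\pi(T)$ for all three $a\in T$. The three events are disjoint, so $3\pi(T)\le1$.

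The event for $a$ says exactly that the pivot $a$ changes the pair $T\setminus\{a\}$. It follows that $z(T)\le3\pi(T)\le1$. It also follows that $\sum_{T\supset e}\pi(T)$ is the expected number of changes of $e$. By Claim~\ref{cl:changes}, the load of $e$ under $z$ is at most $9H_n=D$.
\end{proof}

\section{Adaptive Upper Bound: Theorem~\ref{thm:adaptive}}

The bound in Theorem~\ref{thm:nonadaptive} is always $O((n/\eps)^{2/3}+\sqrt{n\log n}/\eps)$. For $\eps<1/\log n$, this is already within the bound of Theorem~\ref{thm:adaptive}. We therefore assume $\eps\ge1/\log n$ and set
\[
\delta=\frac\eps6,\qquad t=\left\lfloor\frac{\log n}{1000\log\log n}\right\rfloor,\qquad k=\text{the largest power of two that is at most }\frac{\delta t^2}{8}.
\]
Then $k=\Theta(\eps(\log n/\log\log n)^2)$ and $2\le k\le\log^2n$.

\begin{definition}[Negative Triples]
A \emph{sign pattern} is a triple of matrices $(w_1,w_2,w_3)$ of which one is $-M$ and the other two are $M$. A triple $(a,b,c)\in[n]^3$ is \emph{negative} for the pattern if
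\[
w_1(a,b)+w_2(a,c)+w_3(b,c)<0 .
\]
We call $(b,c)$ the \emph{base} of the triple. The pattern is \emph{rich} if there is a function $y\colon[n]^3\to[0,1]$, supported on negative triples, such that:
\begin{enumerate}
\item[(R1)] $\|y\|\ge\delta n^2$.
\item[(R2)] The triples with any given base have total weight at most $1$.
\item[(R3)] The triples with any two coordinates prescribed have total weight at most $D$.
\end{enumerate}
\end{definition}

A metric has no negative triples. If $M$ is $\eps$-far, then one of the three patterns is rich. To see this, take the numbers of Lemma~\ref{lem:pivot} and give the triple $(a,b,c)$, for $b<c$, the weight $y(a,\{b,c\})$. Each triple of positive weight is negative for some pattern, so one pattern receives at least a third of the total weight $\eps n^2/2$.

The tester is built from a sub-routine \SearchCell{}. This sub-routine begins by drawing $O(n^{1/10})$ uniformly random points. The \emph{signature} of a point is the list of its distances to them.

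\begin{lemma}[\SearchCell{} Lemma]\label{lem:search}
For every clean $M$ and every sign pattern, \SearchCell{} has the following guarantees:
\begin{itemize}
\item It draws a sequence of independent uniform points, of expected length at most $n^{2/5}$, and reads their signatures. It then makes one batch of further queries, of expected size $O(n^{2/3}k^{-1/3}\log k)$.
\item It rejects only if it sees a negative triple.
\item If the pattern is rich and has at most $n^{5/2}$ negative triples, it rejects with probability at least $\delta/8$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive} assuming Lemma~\ref{lem:search}]
For each of the three patterns, check $\lceil10\sqrt n\rceil$ uniformly random triples and run $\lceil80/\delta\rceil$ independent copies of \SearchCell{}. Reject if a negative triple is found. Metrics are never rejected. If $M$ is $\eps$-far, consider a rich pattern. If it has more than $n^{5/2}$ negative triples, the random triples find one with probability at least $1-e^{-10}$. Otherwise the copies of \SearchCell{} do so with probability at least $1-e^{-10}$.

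It remains to obtain two rounds and a worst-case query bound. For each copy, draw its first $\lceil\sqrt n\rceil$ points in advance. In the first round, read their signatures and check the random triples. This costs $O(n^{3/5}\log n)$ queries. In the second round, make the final batches of all copies. Their expected total size is at most some
\[
q=O\bigl(\delta^{-1}n^{2/3}k^{-1/3}\log k\bigr)=O\left(\frac{n^{2/3}}{\eps^{4/3}}\cdot\frac{(\log\log n)^{5/3}}{(\log n)^{2/3}}\right).
\]
Abort and accept if some copy needs more than $\lceil\sqrt n\rceil$ points, or if the second round would exceed $100q$ queries. By Markov's inequality, this happens with probability at most $O(n^{-1/10}\log n)+1/100$. The total error probability is below $1/3$.
\end{proof}

\subsection{\SearchCell{} Sub-routine: Proof of Lemma~\ref{lem:search}}

Fix a sign pattern. We first define the two structures that the sub-routine uses, and state one lemma about each.

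\begin{definition}[Landmarks and Candidates]\label{def:candidates}
Let $K_\gamma=\lceil n^{1/10}\rceil$ and $K_\beta=\lceil n^{1/20}\rceil$. The \emph{landmarks} are independent uniform points $\gamma_1,\dots,\gamma_{K_\gamma}$, $\beta_1,\dots,\beta_{K_\beta}$, and $\alpha_1,\dots,\alpha_k$. Signatures consist of the distances to all $\gamma_i$ and all $\beta_i$. Define
\begin{align*}
u(a,b)&=\max_{i\le K_\gamma}\{-w_2(a,\gamma_i)-w_3(b,\gamma_i)\},\\
v(a,c)&=\max_{i\le K_\beta}\{-u(a,\beta_i)-w_3(\beta_i,c)\}.
\end{align*}
A triple $(a,b,c)$ is a \emph{candidate} if
\[
u(a,b)+v(a,c)<u(\alpha_m,b)+v(\alpha_m,c)\qquad\text{for every }m\in[k].
\]
The \emph{winner} of $(b,c)$ is the least $m$ that minimizes $u(\alpha_m,b)+v(\alpha_m,c)$.
\end{definition}

Once the signatures of the landmarks are known, $u$ and $v$ can be evaluated from the signatures of their arguments. In particular, evaluating $u(a,b)$ does not require a query to $M(a,b)$.

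\begin{lemma}[Candidate Lemma]\label{lem:candidates}
The expected fraction of triples that are candidates is at most $1/k$. If the pattern is rich, as witnessed by $y$, and has at most $n^{5/2}$ negative triples, then the expected $y$-weight of the non-candidates is at most $n^{2-1/20+o(1)}$.
\end{lemma}

\begin{lemma}[Cell Lemma]\label{lem:cells}
Fix the landmarks, and draw $N=\lceil\log^6n\rceil$ independent uniform \emph{reference points}. They determine a family of at most $n^{1/50}$ pairwise disjoint nonempty rectangles $B\times C\subseteq[n]^2$, called \emph{cells}, such that:
\begin{itemize}
\item All pairs in a cell have the same winner.
\item The expected fraction of pairs that lie in no cell is at most $\delta/4$.
\item Suppose the signatures of the landmarks and reference points are known. Then the signatures of $b$ and $c$ determine whether $(b,c)$ lies in a cell, and give a description of that cell $B\times C$. From this description, membership of any point in $B$ or in $C$ can be decided from the signature of that point.
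\end{itemize}
\end{lemma}

We now define which pairs are queried. A \emph{level} is a number $\ell\in\{1,2,4,\dots,k\}$.

\begin{definition}[Marked Pairs]
Let $B\times C$ be a cell with winner $j$, and let $\theta_1,\dots,\theta_k\in B$. Write $\xi_a(b)=u(a,b)-u(\alpha_j,b)$. For a level $\ell$:
\begin{itemize}
\item A pair $(a,b)\in[n]\times B$ is \emph{left $\ell$-marked} if $\xi_a(b)<\xi_a(\theta_i)$ for all $i<\ell$.
\item A pair $(a,c)\in[n]\times C$ is \emph{right $\ell$-marked} if $\ell=k$, or if $(a,\theta_i,c)$ is a candidate for some $i<2\ell$.
\end{itemize}
\end{definition}

\begin{claim}\label{cl:marked}
For every candidate $(a,b,c)$ with base in $B\times C$, there is a level $\ell$ such that $(a,b)$ is left $\ell$-marked and $(a,c)$ is right $\ell$-marked.
\end{claim}

\begin{proof}
The winner is $j$ throughout the cell. So for every $b'\in B$, the triple $(a,b',c)$ is a candidate exactly when
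\[
\xi_a(b')<v(\alpha_j,c)-v(a,c).
\]
Every pair in $[n]\times B$ is left $1$-marked. Let $\ell$ be the largest level at which $(a,b)$ is left marked. If $\ell=k$, we are done. Otherwise $(a,b)$ is not left $2\ell$-marked, so $\xi_a(\theta_i)\le\xi_a(b)$ for some $i<2\ell$. The displayed condition then shows that $(a,\theta_i,c)$ is a candidate.
\end{proof}

\begin{framed}
\noindent\textbf{The \SearchCell{} Sub-routine.} The signature of every drawn point is read. To draw from a set $B$ or $C$, draw uniform points of $[n]$ until one lies in the set.

\smallskip
\noindent\textbf{Input:} $n$, $\eps\ge1/\log n$, a sign pattern, and query access to a clean matrix $M$.\\
\textbf{Output:} ``accept'' or ``reject.''
\begin{enumerate}
\item Draw the landmarks and the reference points.
\item Draw a uniform pair in $[n]^2$. If it lies in no cell, accept. Otherwise let $B\times C$ be its cell, and draw $\theta_1,\dots,\theta_k$ from $B$.
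\item Let $h=\lceil(n/k^2)^{1/3}\rceil$. For each level $\ell$, draw a list $A_\ell$ of $kh$ points from $[n]$, a list $B_\ell$ of $\ell h$ points from $B$, and a list $C_\ell$ of $kh/\ell$ points from $C$.
\item For each level $\ell$, query all pairs in $B_\ell\times C_\ell$, the left $\ell$-marked pairs in $A_\ell\times B_\ell$, and the right $\ell$-marked pairs in $A_\ell\times C_\ell$.
\item Reject if the queried entries contain a negative triple, and accept otherwise.
\end{enumerate}
\end{framed}

\begin{proof}[Proof of Lemma~\ref{lem:search} assuming Lemmas~\ref{lem:candidates} and~\ref{lem:cells}]
Marks are determined by signatures, so Step 4 is a single batch. The second guarantee is clear. Note that Step 2 selects a given cell $B\times C$ with probability $|B||C|/n^2$.

\emph{Number of points drawn.} One draw from $B$ takes $n/|B|$ attempts in expectation. Averaged over Step 2, this is
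\[
\sum_{B\times C}\frac{|B||C|}{n^2}\cdot\frac n{|B|}\le n^{1/50},
\]
and the same bound holds for $C$. Steps 2 and 3 request $O(kh\log k)=n^{1/3+o(1)}$ points. Including Step 1, the expected number of points drawn is at most $n^{2/5}$.

\emph{Size of the final batch.} Fix a level $\ell$. There are $kh^2$ pairs in $B_\ell\times C_\ell$. There are $k\ell h^2$ pairs in $A_\ell\times B_\ell$, and by Fact~\ref{fact:record} each is left $\ell$-marked with probability at most $1/\ell$. There are $k^2h^2/\ell$ pairs in $A_\ell\times C_\ell$, which is $kh^2$ if $\ell=k$.

For $\ell<k$, let $\kappa(B\times C)$ be the fraction of $[n]\times B\times C$ consisting of candidates. Given the cell, a pair in $A_\ell\times C_\ell$ is right $\ell$-marked with probability at most $2\ell\,\kappa(B\times C)$. The cells are disjoint, so $\sum_{B\times C}\frac{|B||C|}{n^2}\kappa(B\times C)$ is at most the fraction of all triples that are candidates. By Lemma~\ref{lem:candidates}, this has expectation at most $1/k$.

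Each level therefore contributes at most $4kh^2=O(n^{2/3}k^{-1/3})$ queries in expectation, and there are $1+\log k$ levels.

\emph{Probability of rejecting.} Let $y$ witness that the pattern is rich. Call a cell \emph{large} if $|B||C|\ge n^{2-1/25}$. Condition on Steps 1 and 2, and suppose that a large cell was selected. Using Claim~\ref{cl:marked}, assign to each candidate with base in the cell one level at which both of its pairs are marked. Let $y_\ell$ be the restriction of $y$ to the candidates assigned to $\ell$, and put
\[
\rho_\ell=\frac{\|y_\ell\|}{|B||C|},\qquad \rho=\sum_\ell\rho_\ell .
\]
By (R2), $\rho\le1$. If $A_\ell\times B_\ell\times C_\ell$ meets the support of $y_\ell$, then all three entries of a negative triple are queried.

For each $\ell$ with $\rho_\ell>0$, apply Lemma~\ref{lem:sampling} to $y_\ell$ on $[n]\times B\times C$. The list lengths multiply to $k^2h^3\ge n$, so $\mu\ge\rho_\ell$. Since $|B|,|C|\ge n^{24/25}$, every sampling rate is at most $kh/n^{24/25}\le n^{-3/5}$. By (R3), we may take $L_I=D$ for $|I|=2$ and $L_I=nD$ for $|I|=1$. Hence
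\[
\Gamma\le1+3Dn^{-3/5}+3Dn^{-1/5}\le2 .
\]
Level $\ell$ thus succeeds with probability at least $\rho_\ell/(\rho_\ell+2)\ge\rho_\ell/3$. The levels use independent lists, so some level succeeds with probability at least $1-e^{-\rho/3}\ge\rho/4$.

Now average over Steps 1 and 2. The probability of rejecting is at least $1/(4n^2)$ times the expected $y$-weight of the candidates with base in a large cell. Cells that are not large cover at most $n^{2-1/50}$ pairs. By (R2), the triples with base in a given set of pairs weigh at most the size of that set. Together with (R1) and Lemmas~\ref{lem:candidates} and~\ref{lem:cells}, this shows that the probability of rejecting is at least
\[
\frac14\left(\delta-n^{-1/20+o(1)}-\frac\delta4-n^{-1/50}\right)\ge\frac\delta8,
\]
where we used $\delta\ge1/(6\log n)$.
\end{proof}

\subsection{Predicting Violations from Signatures: Proof of Lemma~\ref{lem:candidates}}

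\begin{proof}
Let $(a,b,c)$ be a uniform triple, independent of the landmarks. The points $a,\alpha_1,\dots,\alpha_k$ are independent and uniform, and $u,v$ do not depend on them. Fact~\ref{fact:record} therefore gives the first assertion. Applied to $c$ and the $\gamma_i$, and then to $b$ and the $\beta_i$, it also gives
\begin{align}
\Pr[u(a,b)+w_2(a,c)+w_3(b,c)<0]&\le1/K_\gamma,\label{eq:first}\\
\Pr[u(a,b)+v(a,c)+w_3(b,c)<0]&\le1/K_\beta.\label{eq:second}
\end{align}
Indeed, the event in~\eqref{eq:first} says that $c$ strictly exceeds every $\gamma_i$ in the maximum defining $u(a,b)$. The event in~\eqref{eq:second} says the same of $b$ and the maximum defining $v(a,c)$.

For the second assertion, we define three kinds of \emph{bad} pairs.
\begin{itemize}
\item $(a,b)$ is bad if $u(a,b)>w_1(a,b)$. This means that some $(a,b,\gamma_i)$ is negative. The expected fraction of such pairs is at most $K_\gamma n^{-1/2}$.
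\item $(a,c)$ is bad if $v(a,c)>w_2(a,c)$. This means that some $(a,\beta_i,c)$ satisfies the inequality inside~\eqref{eq:first}. The $\beta_i$ are independent of $u$, so the expected fraction of such pairs is at most $K_\beta/K_\gamma$.
\item $(b,c)$ is bad if some $(\alpha_m,b,c)$ satisfies the inequality inside~\eqref{eq:second}. The $\alpha_m$ are independent of $u$ and $v$, so the expected fraction of such pairs is at most $k/K_\beta$.
\end{itemize}
A negative triple with no bad pair is a candidate, because for every $m$,
\[
u(a,b)+v(a,c)\le w_1(a,b)+w_2(a,c)<-w_3(b,c)\le u(\alpha_m,b)+v(\alpha_m,c).
\]
By (R3), the expected weight of the non-candidates is therefore at most
\[
Dn^2\left(K_\gamma n^{-1/2}+\frac{K_\beta}{K_\gamma}+\frac k{K_\beta}\right)=n^{2-1/20+o(1)}.\qedhere
\]
\end{proof}

\subsection{Partitioning Pairs by Their Winner: Proof of Lemma~\ref{lem:cells}}

For distinct $j,m\in[k]$, define
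\[
x_{jm}(b)=u(\alpha_j,b)-u(\alpha_m,b).
\]
Say that \emph{$j$ beats $m$ at $(b,c)$} if $x_{jm}(b)<v(\alpha_m,c)-v(\alpha_j,c)$, or if equality holds and $j<m$. Then $j$ is the winner of $(b,c)$ exactly when it beats every other index there. The relation is monotone:
\begin{equation}\label{eq:monotone}
\text{if $j$ beats $m$ at $(b',c)$ and $x_{jm}(b)\le x_{jm}(b')$, then $j$ beats $m$ at $(b,c)$.}
\end{equation}

Let $r_1,\dots,r_N$ be the reference points. For each $j\in[k]$, consider the following exchange between a party who holds $c$ and a party who holds $b$.
\begin{enumerate}
\item The holder of $c$ announces the first $t$ indices $i_1<\dots<i_t$ for which $(r_i,c)$ has winner $j$. The exchange fails if there are fewer than $t$.
\item The holder of $b$ computes
\[
J=\{m\ne j:\ x_{jm}(b)>x_{jm}(r_{i_s})\text{ for all }s\le t\}.
\]
The exchange fails if $|J|>t$. For each $m\in J$, this party announces $m$ and the least index $g_m$ that minimizes $x_{jm}(r_g)$ subject to $x_{jm}(r_g)\ge x_{jm}(b)$. The exchange fails if no index satisfies the constraint.
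\item The holder of $c$ checks that $j$ beats $m$ at $(r_{g_m},c)$ for every $m\in J$. The exchange fails if some check fails, and succeeds otherwise.
\end{enumerate}
A \emph{transcript} consists of $j$ and the two announcements. Given a transcript, let $B$ be the set of points $b$ that make its second announcement in reply to its first. Let $C$ be the set of points $c$ that make its first announcement and pass its checks. The pairs on which the exchange succeeds with this transcript are exactly those in $B\times C$. The cells are the nonempty rectangles of this form.

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
Every step of the exchange uses only the signature of the acting party's point and those of the landmarks and reference points. This gives the third item. The number of transcripts is at most
\[
k\cdot N^t\cdot(kN+1)^t\le(\log n)^{16t}\le n^{1/50}.
\]

Suppose the exchange for $j$ succeeds on $(b,c)$, and let $m\ne j$. There is a reference point $r$ such that $x_{jm}(b)\le x_{jm}(r)$ and $j$ beats $m$ at $(r,c)$. Indeed, we may take one of the $r_{i_s}$ if $m\notin J$, and $r_{g_m}$ if $m\in J$. By~\eqref{eq:monotone}, $j$ beats $m$ at $(b,c)$. So $j$ is the winner throughout the cell, which is the first item. The cells are disjoint, because a pair determines its winner $j$, and the pair together with $j$ determines the transcript.

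For the second item, fix $c$ and let $b=r_0$ be uniform, so that $r_0,r_1,\dots,r_N$ are independent and identically distributed. Run the exchange with $j$ equal to the winner of $(b,c)$. It can fail in three ways.

\emph{Too few indices in Step 1.} Group the indices $0,\dots,N$ by the winner of $(r_i,c)$. This failure means that the group of $0$ has at most $t$ members. At most $kt$ indices lie in such groups, so by symmetry the probability is at most $kt/(N+1)$.

\emph{The set $J$ is too large.} Condition on the winners of all the pairs $(r_i,c)$, $0\le i\le N$, and suppose Step 1 does not fail. Then $b,r_{i_1},\dots,r_{i_t}$ are independent and uniform among the points $b'$ for which $(b',c)$ has winner $j$. By Fact~\ref{fact:record}, each $m$ lies in $J$ with probability at most $1/(t+1)$. Markov's inequality gives $\Pr[|J|>t]\le k/t^2$.

\emph{Some $g_m$ does not exist or fails its check.} Suppose some reference point $r$ has $x_{jm}(r)\ge x_{jm}(b)$, and $j$ beats $m$ at $(r,c)$. Then $g_m$ exists, and it passes its check by its minimality and~\eqref{eq:monotone}. So in this failure, $b=r_0$ is the strict maximizer of $x_{jm}$ among those $r_i$, $0\le i\le N$, for which $j$ beats $m$ at $(r_i,c)$. For a fixed pair of indices $(j,m)$, this has probability at most $1/(N+1)$ by symmetry. A union bound over these pairs gives $k^2/(N+1)$.

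Since $k\le\log^2n$, $t\le\log n$, and $k\le\delta t^2/8$, the total failure probability is at most
\[
\frac{kt+k^2}{N+1}+\frac k{t^2}\le\frac2{\log^2n}+\frac\delta8\le\frac\delta4 .\qedhere
\]
\end{proof}

\end{document}
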